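\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\wot}{\mathbin{\widetilde\otimes}}

\begin{document}
\title[The fourth homotopy group of $\Sigma K(A,1)$]{On the fourth homotopy group of the suspended classifying space of an abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Mikhailov and Wu on the group $\pi_4(\Sigma K(A,1))$, $A$ abelian. Everything is deduced by naturality from the single case $A=\Z/2$, which is settled by one relation between Steenrod squares. The argument solves the extension problem for all abelian groups, finitely generated or not. We also identify the kernel of the map $\pi_4(\Sigma K(A,1))\to\Tor(A,A)$ as a functor, and show that its direct sum decomposition cannot be made natural. This corrects one point in the original statement.
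\end{abstract}

\maketitle

\section{Introduction}

The classifying space $K(A,1)$ of an abelian group $A$ has no higher homotopy, but its suspension has a great deal: for $A=\Z$ it is the $2$-sphere. The groups $\pi_n(\Sigma K(A,1))$ are functors of $A$, and one would like to describe them algebraically. For $n=2$ one gets $A$. For $n=3$ one gets $A\otimes A$, a special case of a theorem of Brown and Loday~\cite{BL}. The case $n=4$ is the subject of the two main theorems of Mikhailov and Wu~\cite[Theorems 1.1 and 1.2]{MW}. Our aim is to give a simpler proof of both. The first takes the following form.

\begin{theorem}[Theorem~\ref{main1}]\label{intro1}
For every abelian group $A$ there is an exact sequence
$$
0\to N(A)\to\pi_4(\Sigma K(A,1))\to\Tor(A,A)\to0,
$$
natural in $A$, together with an isomorphism of groups
\begin{equation}\label{sum}
N(A)\cong(\Lambda^2(A)\otimes A)^{\oplus2}\oplus (A\otimes A\otimes\Z/2)
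\end{equation}
under which $(\Lambda^2(A)\otimes A)^{\oplus2}$ is a direct summand of $\pi_4(\Sigma K(A,1))$.
\end{theorem}

The second determines the group. In~\cite{MW} it is proved for finitely generated $A$, with $A_2$ the sum of the summands $\Z/2$ in a primary decomposition and $B$ the sum of the remaining ones. We need no finiteness assumption.

\begin{theorem}[Theorem~\ref{main2}]\label{intro2}
Every abelian group can be written as $A=A_2\oplus B$, where $2A_2=0$ and all elements of order $2$ in $B$ lie in $2B$. For any such decomposition,
\begin{multline}\label{formula}
\pi_4(\Sigma K(A,1))\cong\tfrac12(A_2\otimes A_2)\oplus(A_2\otimes B)^{\oplus2}\oplus(B\otimes B\otimes\Z/2)\\
\oplus(\Lambda^2(A)\otimes A)^{\oplus2}\oplus\Tor(A_2,B)^{\oplus2}\oplus\Tor(B,B).
\end{multline}
Here $\frac12(A_2\otimes A_2)$ denotes the free $\Z/4$-module on a basis of $A_2\otimes A_2$.
\end{theorem}

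Theorem~\ref{intro1} differs from the statement in~\cite{MW} in one respect. There the direct sum in~\eqref{sum} is itself the left-hand term of the natural sequence. Read literally, this says that~\eqref{sum} is an isomorphism of functors, and that is false. The next result proves this and supplies the correct functor. Write $A\wot A$ for the quotient of $A\otimes A$ by the elements $a\otimes b+b\otimes a$, and put
\begin{equation}\label{Q}
Q(A)=\frac{\big((A\wot A)\otimes A\big)^{\oplus2}}{\big\langle\,\big((a\wot a)\otimes c,\,-(c\wot c)\otimes a\big)\ :\ a,c\in A\,\big\rangle}.
\end{equation}

\begin{theorem}[Theorem~\ref{main3}]\label{intro3}
The functors $N$ and $Q$ are isomorphic. Every natural transformation $N(A)\to A\otimes A\otimes\Z/2$ is zero, even if it is defined only on finitely generated free abelian groups.
\end{theorem}

The proof in~\cite{MW} compares $\Sigma K(A,1)$ with $K(A,2)\vee K(A,2)$ and $K(A\oplus A,2)$. It relies on the Eilenberg--Mac\,Lane computation of $H_5(K(A,2))$, on Baues' description of Whitehead's group $\Gamma_4$, and, for the extension problem, on wedge decompositions of smash products of Moore spaces. None of these is used here. Instead we proceed as follows.
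\begin{enumerate}
\item[1)] Replace $\Sigma K(A,1)$ by the $2$-connected space $\Sigma K(A,1)\wedge K(A,1)$.
\item[2)] Show directly that $\pi_4(\Sigma\RP^\infty\wedge\RP^\infty)=\Z/4$.
\item[3)] Observe that each pair of homomorphisms $A\to\Z/2$ now gives a $\Z/4$-valued invariant on $\pi_4$. These invariants and the Hurewicz map exhibit $\pi_4$ as an explicit fibre product, from which Theorems~\ref{intro1} and~\ref{intro2} are read off.
\end{enumerate}

Step 1) is taken from~\cite{MW}, as is the use of the Whitehead and K\"unneth sequences. Step 2) adapts the classical $Sq^2$ argument for the fact, due to Barratt~\cite{Bar}, that the identity of a mod $2$ Moore space has stable order $4$. That argument is applied to $\Sigma\RP^2\wedge\RP^2$ in~\cite{MW}, and the value $\Z/4$ in step 2) also follows from the results there. The simplification comes from proving this case first and using it as a universal example. The relation between squares that we need also appears, on the cochain level, in the description of $3$-dimensional spin bordism by Brumfiel and Morgan~\cite{BM}, which offers another, much longer, approach to these groups. The vanishing in Theorem~\ref{intro3} is a standard cross-effect argument, of the kind used by Mikhailov~\cite{M} for other homotopy functors. We do not treat the computations in~\cite{MW} of $\pi_5$ or for non-abelian groups; machine computations concerning that paper can be found in~\cite{RR}. All references to~\cite{MW} are to its arXiv version.

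Section 2 recalls three classical facts. Theorems~\ref{intro1} and~\ref{intro2} are proved in Section 3. Section 4, which is not needed for them, contains the proof of Theorem~\ref{intro3}.

\section{The Hopf Fibration and Two Exact Sequences}

We work with compactly generated spaces and take for $K(A,1)$ the bar construction. It is a CW-complex with one vertex and a topological abelian group, and it is functorial in $A$. It is the union of the subcomplexes $K(A',1)$, where $A'\subseteq A$ is finitely generated. For abelian groups $A$ and $B$ put
$$
Z(A,B)=\Sigma K(A,1)\wedge K(B,1).
$$
This complex is $2$-connected. Homology has integer coefficients, and $h$ denotes the Hurewicz map.

\subsection{The Hopf fibration}
Let $K=K(A,1)$. The Hopf construction on the multiplication of $K$ is a quasi-fibration $K*K\to\Sigma K$ with fibre $K$~\cite{DL}. The join $K*K$ is naturally homotopy equivalent to $Z(A,A)$, and $\pi_n(K)=0$ for $n\geq2$. Hence there are natural isomorphisms
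\begin{equation}\label{hopf}
\pi_n(Z(A,A))\cong\pi_n(\Sigma K(A,1)),\qquad n\geq3.
\end{equation}

\subsection{The Whitehead sequence}
Every $2$-connected CW-complex $X$ has a natural exact sequence~\cite{Wh}
\begin{equation}\label{white}
\pi_3(X)\otimes\Z/2\xrightarrow{\ \eta\ }\pi_4(X)\xrightarrow{\ h\ }H_4(X)\to0,
\end{equation}
where $\eta$ is composition with the generator of $\pi_4(S^3)=\Z/2$. To see this, assume that the skeleton $X^3$ is a wedge of $3$-spheres. Then $\pi_4(X^3)\to\pi_4(X)$ has the same image as $\eta$. Its cokernel is the kernel of $\pi_4(X,X^3)\to\pi_3(X^3)$. By the Hurewicz theorem this is the kernel of $H_4(X,X^3)\to H_3(X^3)$, which is $H_4(X)$.

\subsection{The K\"unneth sequence}
There are natural isomorphisms $H_1(K(A,1))=A$ and $H_2(K(A,1))=\Lambda^2(A)$; see~\cite[Theorem V.6.4]{Br}. The Hurewicz and K\"unneth theorems therefore give $\pi_3(Z(A,B))=A\otimes B$ and an exact sequence
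\begin{equation}\label{kunneth}
0\to(\Lambda^2(A)\otimes B)\oplus(A\otimes\Lambda^2(B))\to H_4(Z(A,B))\xrightarrow{\ \kappa\ }\Tor(A,B)\to0.
\end{equation}
Both are natural in the pair $(A,B)$, and~\eqref{kunneth} splits as a sequence of groups~\cite[Theorem 3B.5]{Ha}.

\section{The Group $\pi_4(\Sigma K(A,1))$}

\subsection{The case $A=\Z/2$}
Let $W=Z(\Z/2,\Z/2)\simeq\Sigma\RP^\infty\wedge\RP^\infty$. Then $\pi_3(W)=\Z/2$, and $\kappa$ identifies $H_4(W)$ with $\Tor(\Z/2,\Z/2)=\Z/2$.

\begin{lemma}\label{key}
For $X=W$, the sequence~\eqref{white} is isomorphic to
$$
\Z/2\xrightarrow{\ 2\ }\Z/4\longrightarrow\Z/2\to0.
$$
\end{lemma}

\begin{proof}
Choose $\alpha\in\pi_4(W)$ with $h(\alpha)\neq0$. The element $2\alpha$ lies in the kernel of $h$, which has order at most $2$. So it is enough to show that $2\alpha\neq0$.

Let $x,y$ be the degree one generators of the mod $2$ cohomology of the two copies of $\RP^\infty$, and let $\sigma$ denote suspension. Consider
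$$
u=\sigma(xy)\in H^3(W;\Z/2),\qquad v=\sigma(x^2y)\in H^4(W;\Z/2).
$$
By the Cartan formula,
\begin{equation}\label{squares}
Sq^2u=\sigma(x^2y^2)=Sq^1v.
\end{equation}
Let $c_n$ be the $n$-cell of $\RP^\infty$, so that $\partial c_1=0$ and $\partial c_2=2c_1$. The cellular $3$-cycles of $\RP^\infty\wedge\RP^\infty$ are the multiples of $c_2\times c_1+c_1\times c_2$. The suspension of this cycle therefore represents $h(\alpha)$, and $v$ takes the value $1$ on it. Thus $\alpha^*v\neq0$.

Suppose that $2\alpha=0$. Then $\alpha$ extends to a map $g\colon M=S^4\cup_2e^5\to W$. Since $g^*v\neq0$ and $Sq^1$ is injective on $H^4(M;\Z/2)$, we have $Sq^1g^*v\neq0$. But~\eqref{squares} gives $Sq^1g^*v=Sq^2g^*u$, which vanishes because $H^3(M;\Z/2)=0$. This is a contradiction.
\end{proof}

\subsection{The general case}
Let $A$ be any abelian group and write $Z=Z(A,A)$. Choose a basis of the vector space $A/2A$, indexed by a set $I$, and let $\chi_i\colon A\to\Z/2$, $i\in I$, be its coordinate functions. Put
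$$
F=\bigoplus_{I\times I}\Z/4.
$$
Each pair $(\chi_i,\chi_j)$ induces homomorphisms
$$
\pi_4(Z)\to\pi_4(W)=\Z/4,\qquad \Tor(A,A)\to\Tor(\Z/2,\Z/2)=\Z/2.
$$
An element of $\pi_4(Z)$ or of $\Tor(A,A)$ comes from a finitely generated subgroup of $A$, and all but finitely many $\chi_i$ vanish on that subgroup. So these homomorphisms are the components of maps
$$
\theta\colon\pi_4(Z)\to F,\qquad\delta\colon\Tor(A,A)\to F/2F.
$$
The maps $\chi_i\otimes\chi_j$ are the coordinate functions of a basis of $A\otimes A\otimes\Z/2$. Hence Lemma~\ref{key} and the naturality of~\eqref{white} and~\eqref{kunneth} give
\begin{align}
&\theta\eta\text{ maps }A\otimes A\otimes\Z/2\text{ isomorphically onto }2F,\label{left}\\
&\theta(\alpha)+2F=\delta\kappa h(\alpha)\ \text{ for all }\alpha\in\pi_4(Z).\label{right}
\end{align}

\begin{prop}\label{pullback}
The map $(h,\theta)$ is an isomorphism
$$
\pi_4(Z)\xrightarrow{\ \cong\ }\{(z,f)\in H_4(Z)\oplus F\ :\ \delta\kappa(z)=f+2F\}.
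$$
\end{prop}

\begin{proof}
By~\eqref{right} the map lands in the indicated group. Both sides map onto $H_4(Z)$, and $(h,\theta)$ commutes with these two maps. Their kernels are the image of $\eta$ and the subgroup $0\oplus 2F$. By~\eqref{left}, $\theta$ carries the image of $\eta$ isomorphically onto $2F$. Now apply the five lemma.
\end{proof}

Let $L\cong(\Lambda^2(A)\otimes A)^{\oplus2}$ be the kernel of $\kappa$. Choose a splitting $H_4(Z)\cong L\oplus\Tor(A,A)$ of~\eqref{kunneth}. Then Proposition~\ref{pullback} becomes
\begin{equation}\label{model}
\pi_4(Z)\cong L\oplus E,\qquad E=\{(t,f)\in\Tor(A,A)\oplus F\ :\ \delta(t)=f+2F\},
\end{equation}
and $\kappa h$ becomes the map $(l,t,f)\mapsto t$. Using~\eqref{hopf}, we regard $\kappa h$ as a map on $\pi_4(\Sigma K(A,1))$, and we define $N(A)$ to be its kernel.

\begin{theorem}\label{main1}
For every abelian group $A$ the sequence
$$
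0\to N(A)\to\pi_4(\Sigma K(A,1))\xrightarrow{\ \kappa h\ }\Tor(A,A)\to0
$$
is exact and natural in $A$. There is an isomorphism~\eqref{sum} under which $(\Lambda^2(A)\otimes A)^{\oplus2}$ is a direct summand of $\pi_4(\Sigma K(A,1))$.
\end{theorem}

\begin{proof}
The maps $h$ and $\kappa$ are natural and surjective. In~\eqref{model} the subgroup $L$ is a direct summand, and the kernel of $\kappa h$ is $L\oplus2F$. Finally, $2F\cong A\otimes A\otimes\Z/2$ by~\eqref{left}.
\end{proof}

\begin{theorem}\label{main2}
Every abelian group $A$ has a decomposition $A=A_2\oplus B$ in which $2A_2=0$ and all elements of order $2$ in $B$ lie in $2B$. Formula~\eqref{formula} holds for any such decomposition.
\end{theorem}

\begin{proof}
Write $A[2]$ for the kernel of multiplication by $2$, and let $A_2$ be a complement of $A[2]\cap2A$ in the vector space $A[2]$. Then $A_2$ embeds in the vector space $A/2A$, so there is a retraction $A\to A_2$. Let $B$ be its kernel. An element $b\in B[2]$ has the form $a+2a'$ with $a\in A_2$ and $a'\in A$. Applying the retraction gives $a=0$, so $b\in2A=2B$.

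Now take any decomposition as in the statement. Choose the basis of $A/2A$ to be the union of a basis of $A_2$ and a basis of $B/2B$. Then $F$, $\delta$ and $E$ each split into four blocks, indexed by the pairs $(C,C')$ with $C,C'\in\{A_2,B\}$. Denote the blocks of $\delta$ by
$$
\delta_{C,C'}\colon\Tor(C,C')\to F_{C,C'}/2F_{C,C'}.
$$

Since $\Tor$ commutes with direct sums, $\delta_{A_2,A_2}$ is an isomorphism. The corresponding block of $E$ is thus isomorphic to $F_{A_2,A_2}=\frac12(A_2\otimes A_2)$.

For any $\chi\colon B\to\Z/2$, the induced map $\Tor(B,\Z/2)\to\Tor(\Z/2,\Z/2)$ is the restriction of $\chi$ to $B[2]$. It is zero because $B[2]\subseteq2B$. If $C=B$, then every component of $\delta_{C,C'}$ factors through such a map, so $\delta_{C,C'}=0$. By symmetry the same holds if $C'=B$. Each of the other three blocks of $E$ is therefore
$$
\Tor(C,C')\oplus2F_{C,C'}\cong\Tor(C,C')\oplus(C\otimes C'\otimes\Z/2).
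$$
Since $A_2\otimes\Z/2=A_2$, adding $L$ and the four blocks gives~\eqref{formula}.
\end{proof}

\begin{example}
The group $\pi_4(\Sigma K(\Z/n,1))$ is $\Z/n$ for $n$ odd, $\Z/2n$ for $n\equiv2\pmod4$, and $\Z/n\oplus\Z/2$ for $n\equiv0\pmod4$.
\end{example}

\section{The Kernel as a Functor}

We keep the notation $K=K(A,1)$ and $Z=Z(A,A)$, and regard $N(A)$ as the subgroup $h^{-1}(L)$ of $\pi_4(Z)$. For $a,b\in A$, let $\langle a,b\rangle\in\pi_3(\Sigma K)$ be the image of $a\otimes b\in\pi_3(Z)$ under~\eqref{hopf}. This pairing is natural and bi-additive, and its values generate $\pi_3(\Sigma K)$.

\begin{lemma}\label{pairing}
Let $\eta_2\colon S^3\to S^2$ be the Hopf map, and view $a\in A$ as a map $S^1\to K$. With signs independent of $A$, $a$ and $b$,
$$
\langle a,a\rangle=\pm(\Sigma a\circ\eta_2),\qquad h\langle a,b\rangle=\pm\,a\wedge b\in\Lambda^2(A)=H_3(\Sigma K).
$$
\end{lemma}

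\begin{proof}
For $A=\Z$ the element $\langle1,1\rangle$ generates $\pi_3(S^2)$, and the first formula follows by naturality. It shows that $h\langle a,a\rangle=0$, so $h\langle a,b\rangle$ is alternating. Let $A=\Z^2$, with basis $e_1,e_2$. Since $\Sigma K$ is simply connected, $h\colon\pi_3(\Sigma K)\to H_3(\Sigma K)\cong\Z$ is onto. Hence $h\langle e_1,e_2\rangle=\pm e_1\wedge e_2$, and naturality gives the second formula.
\end{proof}

\begin{theorem}\label{main3}
There is a natural isomorphism $Q(A)\cong N(A)$, where $Q$ is defined by~\eqref{Q}. Every natural transformation $\rho\colon N(A)\to A\otimes A\otimes\Z/2$ on finitely generated free abelian groups is zero.
\end{theorem}

\begin{proof}
Let $\tau\colon Z\to Z$ interchange the two copies of $K$. The smash product $\pi_3(\Sigma K)\times\pi_1(K)\to\pi_4(Z)$ gives natural tri-additive maps
$$
\lambda(a,b,c)=\langle a,b\rangle\wedge c,\qquad\lambda'(a,b,c)=\tau_*\lambda(a,b,c).
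$$
The suspension of $\eta_2$ generates $\pi_4(S^3)=\Z/2$, so Lemma~\ref{pairing} yields
\begin{equation}\label{diag}
\lambda(a,a,c)=\eta(a\otimes c\otimes1)=\lambda'(c,c,a).
\end{equation}
In particular $\lambda(a,a,c)$ is additive in $a$. This means that $\lambda(a,b,c)+\lambda(b,a,c)=0$, and the same holds for $\lambda'$. Together with~\eqref{diag}, this shows that $\lambda$ and $\lambda'$ define a natural homomorphism $\phi\colon Q(A)\to\pi_4(Z)$.

The map $a\mapsto a\wot a$ is additive and is killed by $2$, so we may define
$$
j\colon A\otimes A\otimes\Z/2\to Q(A),\qquad a\otimes c\otimes1\mapsto\big((a\wot a)\otimes c,\,0\big).
$$
We have $\phi j=\eta$ by~\eqref{diag}, and the cokernel of $j$ is $(\Lambda^2(A)\otimes A)^{\oplus2}$. By Lemma~\ref{pairing},
$$
h\lambda(a,b,c)=\pm(a\wedge b)\otimes c,\qquad h\lambda'(a,b,c)=\pm\,c\otimes(a\wedge b)
$$
in the first and second summands of $L$, respectively. Thus $h\phi$ induces an isomorphism from the cokernel of $j$ onto $L$. The map $\eta$ is injective by~\eqref{left}, and its image is the kernel of $h$. It follows that $\phi$ is an isomorphism onto $h^{-1}(L)=N(A)$.

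For the second assertion, let $e_1,e_2,e_3$ be the standard basis of $\Z^3$ and write
$$
\rho\lambda(e_1,e_2,e_3)=\sum_{m,n}e_m\otimes e_n\otimes w_{mn},\qquad w_{mn}\in\Z/2.
$$
Given $m$ and $n$, choose $k\in\{1,2,3\}$ different from both. The endomorphism of $\Z^3$ that kills $e_k$ and fixes the other two basis vectors kills $\lambda(e_1,e_2,e_3)$. It therefore kills the sum above. It also preserves the coefficient of $e_m\otimes e_n$, so $w_{mn}=0$. By naturality $\rho\lambda(a,b,c)=0$ for all $a,b,c\in A$, and likewise $\rho\lambda'(a,b,c)=0$. These values of $\lambda$ and $\lambda'$ generate $N(A)$, so $\rho=0$.
\end{proof}

For free $A$ we have $\Tor(A,A)=0$ and $N(A)=\pi_4(\Sigma K(A,1))$. A natural short exact sequence as in Theorem~\ref{intro1}, but with the direct sum in~\eqref{sum} as its left-hand term, would thus give a natural surjection $N(A)\to A\otimes A\otimes\Z/2$ on free groups. Theorem~\ref{main3} rules this out, whatever maps are used in the sequence. In the proof of~\cite[Theorem 3.1]{MW}, the step affected is the retraction onto $A\otimes A\otimes\Z/2$, which exists for each $A$ but cannot be chosen naturally.

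\end{document}
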